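\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title[Recognizing $PSL_n(q)$ and $PSU_n(q)$]{A short proof of the characterization of $PSL_n(q)$ and $PSU_n(q)$ by their $2$-fusion systems, $q$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaspczyk determined the finite simple groups having the $2$-fusion system of $PSL_n(q)$, $q$ odd. We give a short proof of his theorem, based on a generation property of the group of diagonal involutions. The proof does not need his assumption that the $2$-components of involution centralizers are known.
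\end{abstract}

\maketitle

\section{Introduction}

Aschbacher has proposed to reprove parts of the classification of finite simple groups (CFSG) in two steps: first classify simple $2$-fusion systems, and then recover the simple groups from their fusion systems (see \cite{Asch19}). In the second step one has to deal with the cores of involution centralizers, which the fusion system does not see. Kaspczyk \cite{Kas} carried out this step for the linear and unitary groups in odd characteristic. The present paper gives a simpler proof of his main theorem.

We need some notation for the statement. The $2$-part of an integer $m\ne0$ is written $m_2$. For odd integers $a,b\ne\pm1$, the relation $a\sim b$ means that $(a-1)_2=(b-1)_2$ and $(a+1)_2=(b+1)_2$. The signs $+$ and $-$ stand for $1$ and $-1$, and they distinguish linear from unitary groups, so that $PSL_n^+=PSL_n$ and $PSL_n^-=PSU_n$. Throughout, $q$ and $r$ are powers of odd primes, greater than $1$.

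\begin{theoremA}\label{A}
Let $n\ge2$. A finite simple group $G$ has the $2$-fusion system of $PSL_n(q)$, up to isomorphism, exactly in the following cases:
\begin{enumerate}
\item[(i)] $G\cong PSL_n^\eps(r)$, where $\eps\in\{+,-\}$ and $\eps r\sim q$;
\item[(ii)] $G\cong A_7$, where $n=2$ and $|PSL_2(q)|_2=8$;
\item[(iii)] $G\cong M_{11}$, where $n=3$ and $(q+1)_2=4$.
\end{enumerate}
\end{theoremA}

This is \cite[Theorem A]{Kas}, except that for $n\ge6$ it is assumed there that $G$ has the property
\begin{equation}\label{CK}\tag{$\mathcal{CK}$}
\text{all $2$-components of involution centralizers are known modulo $Z^*$.}
\end{equation}
We do not assume this. We use neither the CFSG, nor the classical involution theorem \cite{Asch77}, nor any result of \cite{Kas}.

For $n\le5$ we rely, as \cite{Kas} does, on the characterizations by Sylow $2$-subgroups due to Gorenstein--Walter, Alperin--Brauer--Gorenstein and Mason. For $n\ge6$ we keep the outline of \cite{Kas}: describe involution centralizers by induction, control their cores by the $2$-balance method of Gorenstein and Walter \cite{GW}, and apply the theorems of Curtis--Tits and Phan.

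The simplification comes from working with a single elementary abelian subgroup $E$, the image of the diagonal matrices with entries $\pm1$. We show that $G$ is generated by the normalizers of a few subgroups of $E$ (Proposition \ref{generation}). The main point is that two involutions with large fixed spaces have a common fixed vector. The dihedral group they generate therefore lifts to $SL_n(q)$, and the classical dihedral argument of Brauer and Fowler \cite{BF} applies. The proposition is used twice, once to control the cores and once to show that the Curtis--Tits or Phan subgroup is normal. It replaces the case analysis of connectivity of Sylow subgroups, the $3$-generation of involution centralizers and the four strong embedding arguments in \cite{Kas}. Since $E$ acts diagonally on the components, balance becomes a statement about diagonal matrices. We need no centralizers of involutions not conjugate into $E$, no tables of involutory automorphisms, and no comparison of the fields occurring in different centralizers.

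We quote two general theorems that do not appear in \cite{Kas}. One is a criterion from a three-page note of Aschbacher \cite{Asch73}, needed only for $n=6$. The other is Goldschmidt's product fusion theorem \cite{Go75}. Its only purpose is to remove (\ref{CK}); see Remark \ref{remCK}.

Sections \ref{prelim} and \ref{aux} contain the quoted results and three lemmas, and Section \ref{small} treats $n\le5$. For $n\ge6$, we set up notation in Section \ref{notation} and describe the centralizers of the involutions of $E$ modulo their cores in Section \ref{cent}. Section \ref{comp} proves the generation property and shows that $E$ centralizes these cores. The group is identified in Section \ref{G0}, and Section \ref{final} concludes the proof.

\medskip

\textit{Notation and Terminology.} All groups are finite. We follow \cite{KS} for groups and \cite{AKO} for fusion systems, and ``fusion system'' means $2$-fusion system. A group $X$ is \textit{core-free} if its largest normal subgroup $O(X)$ of odd order is trivial. A \textit{hyperplane} of an elementary abelian $2$-group is a subgroup of index $2$.

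\section{Preliminaries on finite groups and fusion systems}\label{prelim}

\subsection{Finite groups}
We use the following standard facts freely (see \cite[3.2.8 and Chapter 8]{KS}). If an elementary abelian $2$-group $A\neq 1$ acts on a group $Y$ of odd order, then $Y=[Y,A]C_Y(A)$, and $Y$ is generated by the centralizers of the hyperplanes of $A$. The normalizer and the centralizer of a $2$-subgroup of $X$ map onto the normalizer and the centralizer of its image in $X/O(X)$.

\begin{theorem}[{Glauberman \cite[Corollary 1]{Gl}}]\label{Zstar}
If $X$ is core-free and $z\in S\in\Syl_2(X)$ is conjugate to no other element of $S$, then $z\in Z(X)$.
\end{theorem}

\begin{theorem}[Goldschmidt \cite{Go75}]\label{product}
Let $X$ be core-free with a Sylow $2$-subgroup $S_1\times S_2$ in which $S_1$ and $S_2$ are strongly closed with respect to $X$. Then $\langle S_1^X\rangle$ and $\langle S_2^X\rangle$ commute.
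\end{theorem}

\begin{theorem}[{Signalizer functor theorem, \cite{Go72a}, \cite[11.3.2]{KS}}]\label{SFT}
Let $A\le X$ be an elementary abelian $2$-group of rank at least $3$. For $a\in A^\#$, let $\theta(a)$ be an $A$-invariant subgroup of $C_X(a)$ of odd order. If $\theta(a)\cap C_X(b)\le\theta(b)$ for all $a,b\in A^\#$, then the groups $\theta(a)$ generate a group of odd order.
\end{theorem}

\begin{theorem}[Aschbacher \cite{Asch73}]\label{criterion}
Let $\mathcal D$ be a normal set of involutions of $X$ that contains the product of any two distinct commuting members. If the commuting graph on $\mathcal D$ is disconnected, then $\langle\mathcal D\rangle$ has a strongly embedded subgroup.
\end{theorem}

Recall that a group with a strongly embedded subgroup has a single class of involutions \cite[Chapter 6, 4.4]{Suz}.

\begin{lemma}\label{quaternion}
Let $Y$ be core-free with a generalized quaternion Sylow $2$-subgroup $Q$. If an automorphism $e$ of $Y$ with $e^2=1$ centralizes $Q$, then $e=1$.
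\end{lemma}

\begin{proof}
Suppose that $e\ne1$. Then $P=Q\times\langle e\rangle$ is a Sylow $2$-subgroup of the core-free group $Y\rtimes\langle e\rangle$. It has exactly two involutions outside $Y$, and both lie in $Z(P)$. If they were conjugate, they would be conjugate in the normalizer of $P$ by Burnside's lemma. This is impossible, as that normalizer has orbits of odd length on $Z(P)$. So $e$ is central by Theorem \ref{Zstar}, a contradiction.
\end{proof}

\begin{lemma}\label{transfer}
Let $P$ be strongly closed in $S\in\Syl_2(X)$, and set $K:=\langle P^X\rangle$. If $S\cap K\le PZ(K)$, then $S\cap K=P$.
\end{lemma}

\begin{proof}
Put $P_1:=S\cap K=P(P_1\cap Z(K))$. If $x$ and $x^g$ lie in $P_1$, where $g\in K$, then $x^{-1}x^g\in P$ by strong closure. The focal subgroup theorem gives $P_1\cap K'\le P$, so $P\in\Syl_2(PK')$. Now $X=KN_X(P_1)$, and $N_X(P_1)$ normalizes $P$. Hence $PK'\trianglelefteq X$, and $PK'=K$.
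\end{proof}

\subsection{Fusion systems}
For the next lemma, see \cite[Part I, Sections 5 and 7, and Part II, Section 5]{AKO}. Part (ii) is the hyperfocal subgroup theorem together with the uniqueness of subsystems of $2$-power index.

\begin{lemma}\label{fusion}
Let $S$ be a Sylow $2$-subgroup of both $X$ and $Y$, with $\F_S(X)=\F_S(Y)$.
\begin{enumerate}
\item[(i)] If $D\le S$ and $C_S(D)\in\Syl_2(C_X(D))$, then $C_S(D)\in\Syl_2(C_Y(D))$, and the two centralizers induce the same fusion system on $C_S(D)$.
\item[(ii)] $S\cap O^2(X)=S\cap O^2(Y)$, and $O^2(X)$ and $O^2(Y)$ induce the same fusion system on this group.
\item[(iii)] If $M\trianglelefteq X$, $N\trianglelefteq Y$ and $S\cap M=S\cap N$, then $X/M$ and $Y/N$ induce the same fusion system on $S/(S\cap M)$.
\end{enumerate}
\end{lemma}

\section{Auxiliary results on linear and unitary groups}\label{aux}

\subsection{Standard facts}
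Let $k\ge3$. By an \textit{odd quotient} of $SL_k^\eps(r)$ we mean a quotient $K$ by a central subgroup of odd order. The $2$-subgroups of $K$ lift uniquely to $2$-subgroups of $SL_k^\eps(r)$, so they act on the natural module $V$. Bases $(v_i)$ of $V$ are always orthonormal if $\eps=-$. For a set $B$ of indices, $d_B$ is the diagonal matrix with entry $-1$ at the places in $B$ and $1$ elsewhere. We write $U_{ij}\cong SL_2(r)$ for the image in $K$ of the block subgroup $SL_2^\eps(r)$ acting on $\langle v_i,v_j\rangle$. Its Sylow $2$-subgroups are generalized quaternion of order $(r^2-1)_2$.

The following facts are well known. Part (ii) is simultaneous diagonalization; for (iii) and (iv) see \cite[Sections 2.5 and 6.1]{GLS3}, and for (i) see \cite{GLS8, BS}.

\begin{lemma}\label{facts}
Let $K$ be an odd quotient of $SL_k^\eps(r)$, $k\ge3$.
\begin{enumerate}
\item[(i)] $K=\langle U_{12},U_{23},\dots,U_{k-1,k}\rangle$.
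\item[(ii)] The $d_B$ with $|B|$ even form a group of rank $k-1$, and every elementary abelian $2$-subgroup of $K$ is conjugate into it.
\item[(iii)] Each automorphism of $K$ is a product of conjugation by an element of $GL_k^\eps(r)$, an entrywise field automorphism, and possibly the transpose-inverse map.
\item[(iv)] $SL_k^\eps(r)$ is the universal covering group of $PSL_k^\eps(r)$, except that the Schur multiplier of $PSU_4(3)$ has an additional factor of order $9$.
\item[(v)] $|K|_2=\prod_{i=2}^k((\eps r)^i-1)_2$. The $i$-th factor is $(\eps r-1)_2$ for odd $i$, and $(r^2-1)_2(i/2)_2$ for even $i$.
\end{enumerate}
\end{lemma}

We need only the following special case of the Curtis--Tits theorem \cite[Chapter 13, Theorem 1.4]{GLS8} and of Phan's theorem \cite[Theorems 1.2 and 1.3]{BS}.

\begin{theorem}\label{CTP}
Let $n\ge5$ and $Y=\langle Y_1,\dots,Y_{n-1}\rangle$, where $[Y_i,Y_j]=1$ for $|i-j|\ge2$. Suppose that for each $i\le n-3$ some isomorphism $\langle Y_i,Y_{i+1},Y_{i+2}\rangle\to SL_4^\eps(r)$ maps the three generating subgroups to $U_{12}$, $U_{23}$, $U_{34}$. Then $Y$ is a quotient of $SL_n^\eps(r)$.
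\end{theorem}

\subsection{Fusion systems}
For $k\ge3$, the fusion system of $PSL_k(q)$ is simple \cite[Theorem 5.6.18]{Asch21}. Normal subgroups give normal subsystems \cite[Part I, Proposition 6.2]{AKO}, so we have the following.

\begin{lemma}\label{simple}
If $Y$ has the fusion system of $PSL_k(q)$, $k\ge3$, then every subnormal subgroup of $Y$ of even order has odd index in $Y$ and has the same fusion system.
\end{lemma}

\begin{lemma}\label{split}
Let $H=H_1H_2$ be a central product of groups $H_i\cong SL_{k_i}(q)$, $k_i\ge1$. Let $T_i\in\Syl_2(H_i)$ and $T_0:=T_1T_2$. Suppose that $X$ is core-free, $T_0\in\Syl_2(X)$ and $\F_{T_0}(X)=\F_{T_0}(H)$. Set $K_i:=\langle T_i^X\rangle$. Then $T_0\cap K_i=T_i$. If $k_i\ge3$, then $K_i$ is quasisimple and $K_i/Z(K_i)$ has the fusion system of $PSL_{k_i}(q)$.
\end{lemma}

\begin{proof}
The $T_i$ are strongly closed in $T_0$. By Theorem \ref{Zstar}, $Z:=T_0\cap Z(H)$ is central in $X$. The group $\wh X:=X/Z$ is core-free, and it induces on $\wh T_0=\wh T_1\times\wh T_2$ the fusion system of $PSL_{k_1}(q)\times PSL_{k_2}(q)$. Theorem \ref{product} gives $[\wh K_1,\wh K_2]=1$.

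Let $\{i,j\}=\{1,2\}$. We have $\wh T_0\cap\wh K_i=\wh T_i(\wh T_j\cap\wh K_i)\le\wh T_iZ(\wh K_i)$, so $\wh T_0\cap\wh K_i=\wh T_i$ by Lemma \ref{transfer}. Hence $T_0\cap K_i=T_i(Z\cap K_i)$, and the same lemma gives $T_0\cap K_i=T_i$.

Let $k_i\ge3$. The normal subgroup $\wh K_1\cap\wh K_2$ has odd order and is therefore trivial. So $\wh K_i$ embeds as a normal subgroup in $\wh X/\wh K_j$, which has the fusion system of $PSL_{k_i}(q)$. A minimal subnormal subgroup $N$ of $\wh K_i$ is simple of even order. By Lemma \ref{simple}, it has that fusion system and has odd index in $\wh K_i$. As $\wh K_i$ is generated by $2$-elements, $N=\wh K_i$. Finally, $K_i\cap Z\le T_i\cap Z(H_i)\le T_i'$, by transfer in the perfect group $H_i$. So $K_i$ is perfect, and hence quasisimple.
\end{proof}

\begin{remark}\label{remCK}
This is our only use of Theorem \ref{product}, and it can be avoided if (\ref{CK}) is assumed. In our application we may take $k_1\ge3$, and (\ref{CK}) says that the components of $\wh X$ are known. As in \cite{Kas}, \cite[(1.8)]{Asch20} then provides a component $N$ of $\wh X$ with Sylow $2$-subgroup $\wh T_1$. By strong closure $N$ is normal, so $N=\wh K_1$. For $y\in\wh T_2$, Theorem \ref{Zstar} applied to $N\langle y\rangle$ shows that $y$ centralizes $N$. Thus $[\wh K_1,\wh K_2]=1$. The induction below is unaffected, since the known simple groups satisfy (\ref{CK}).
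\end{remark}

\begin{proposition}\label{sufficient}
The groups listed in Theorem \ref{A} have the fusion system of $PSL_n(q)$.
\end{proposition}

\begin{proof}
Consider first case (i) with $n\ge3$. The relation $\eps r\sim q$ says that $\eps r$ and $q$ generate the same closed subgroup of $\mathbb Z_2^\times$. By \cite[Theorem A]{BMO}, $SL_n^\eps(r)$ and $SL_n(q)$ then have isomorphic fusion systems. By Theorem \ref{Zstar}, the center of each system is the Sylow $2$-subgroup of the center of the group. Now apply Lemma \ref{fusion} (iii).

In the other cases, $G$ and $PSL_n(q)$ have isomorphic dihedral or semidihedral Sylow $2$-subgroups $S$, and neither has a subgroup of index $2$. This determines the fusion system. That is clear if $|S|=4$. Otherwise, the subgroups of $S$ with a nontrivial automorphism of odd order are four-groups or copies of $Q_8$. They form two $S$-classes, each contained in a maximal subgroup of $S$. By Alperin's fusion theorem, the focal subgroup equals $S$ only if both classes have the full automorphism group as automizer, and these automizers generate the system together with $\mathrm{Inn}(S)$.
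\end{proof}

\section{The case $n\le5$}\label{small}

\begin{proposition}\label{smallcases}
Theorem \ref{A} holds for $n\le5$.
\end{proposition}

\begin{proof}
Let $G$ be simple with the fusion system of $PSL_n(q)$. The simple groups with the Sylow $2$-subgroups of $PSL_n(q)$ are determined in \cite{GWd} for $n=2$, in \cite{ABG1, ABG2} for $n=3$, in \cite{Ma1, Ma2} for $n=4$ and in \cite{Ma3} for $n=5$. By these results, one of the following holds:
\begin{enumerate}
\item[(1)] $G\cong PSL_n^\eps(r)$, with $\eps r\equiv q \bmod 4$ if $n=4$;
\item[(2)] $n=2$ and $G\cong A_7$, or $n=3$ and $G\cong M_{11}$;
\item[(3)] $n=4$ and $G\cong A_{10}$, $A_{11}$, $M_{22}$, $M_{23}$ or $McL$.
\end{enumerate}

In case (1) we may always assume that $\eps r\equiv q\bmod 4$. For $n=2$ the sign can be chosen freely. For $n\in\{3,5\}$, a Sylow $2$-subgroup of $G$ is isomorphic to one of $GL_{n-1}^\eps(r)$, whose center has order $(\eps r-1)_2$. Once the residue of $\eps r$ modulo $4$ is fixed, $|PSL_n^\eps(r)|_2$ is a strictly increasing function of $(r^2-1)_2$, by the formula in Lemma \ref{facts} (v). Hence $\eps r\sim q$. In case (2), comparing Sylow orders gives (ii) or (iii) of Theorem \ref{A}.

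In case (3) we have $|G|_2=2^7$, so $q\equiv\pm3\bmod 8$. The image of $\mathrm{diag}(-1,-1,1,1)$ in $PSL_4(q)$ is a $2$-central involution. Its centralizer has a subgroup of index $2$, and it induces a group of order divisible by $9$ on a Sylow subgroup $Q_8\circ Q_8$ of $SL_2(q)\circ SL_2(q)$. By Lemma \ref{fusion}, $G$ has a $2$-central involution $z$ such that $C_G(z)/O(C_G(z))$ has a subgroup of index $2$ and has order divisible by $9$. But this quotient has order $384$ in $A_{10}$, $A_{11}$ and $M_{22}$, has order $2688$ in $M_{23}$, and is the perfect group $2A_8$ in $McL$ (see \cite[Table 5.3]{GLS3} for the sporadic groups). So (3) does not occur. The converse is Proposition \ref{sufficient}.
\end{proof}

\section{The case $n\ge6$: Hypothesis and notation}\label{notation}

The following is in force in Sections \ref{notation}--\ref{G0}.

\begin{hypothesis}\label{hyp}
We have $n\ge6$, and Theorem \ref{A} holds for all smaller values of $n$. The group $G$ is simple and shares with $G^*:=PSL_n(q)$ a Sylow $2$-subgroup $S$ such that $\F_S(G)=\F_S(G^*)$.
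\end{hypothesis}

Let $\Omega:=\{1,\dots,n\}$. For $A\subseteq\Omega$ of even size, let $t_A$ be the image of $d_A$ in $G^*$. We write $t_{ij}$ for $t_{\{i,j\}}$ and put $t:=t_{n-1,n}$. The $t_A$ form an elementary abelian group $E$ of rank at least $n-2\ge4$, and we choose notation so that $E\le S$. We have $t_A=t_B$ only if $B=A$ or $B=\Omega\setminus A$. We call $A$ and $\Omega\setminus A$ the \textit{blocks} of the involution $t_A$. For $\emptyset\ne I\subsetneq\Omega$ and $i\ne j$, put
\[
E_I:=\{t_A: A\subseteq I\},\qquad D_{ij}:=\{t_A:|A\cap\{i,j\}|\text{ is even}\}.
\]
Then $E_I$ has rank $|I|-1$, and $D_{ij}$ is a hyperplane of $E$.

Every permutation of $\Omega$ is induced on $E$ by an element of $G^*$, and hence by an element of $N_G(E)$. Two involutions of $E$ are conjugate if and only if their blocks have the same sizes, and then they are conjugate in $N_G(E)$.

\begin{lemma}\label{transport}
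Let $D\le E\le T\in\Syl_2(C_{G^*}(D))$. Then $T$ can be identified with a Sylow $2$-subgroup of $C_G(D)$, by an isomorphism that is the identity on $E$, so that $\F_T(C_G(D))=\F_T(C_{G^*}(D))$.
\end{lemma}

\begin{proof}
Choose $x\in G^*$ with $T^x\le S$, and $g\in G$ such that conjugation by $g$ and by $x$ agree on $E$. Apply Lemma \ref{fusion} (i) to $D^x=D^g$, and conjugate back by $g^{-1}$.
\end{proof}

\begin{lemma}\label{dihedral}
Let $x,y\in G$ be involutions conjugate to $t_A$ and $t_B$, where $|A|+|B|<n$. If $\langle x,y\rangle$ is a $2$-group, then each of its elementary abelian subgroups is $G$-conjugate into $E$.
\end{lemma}

\begin{proof}
We may assume that $x,y\in S$, and argue in $G^*$. There $x$ and $y$ lift to involutions of $SL_n(q)$ whose fixed spaces have codimensions $|A|$ and $|B|$. These lifts have a common nonzero fixed vector. So the group they generate contains no nontrivial scalar, and it maps isomorphically onto $\langle x,y\rangle$. Its elementary abelian subgroups are diagonalizable.
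\end{proof}

Let $\mathcal L$ consist of $E$, its hyperplanes, and the groups $E_I$ with $4\le|I|<n$. All of these have rank at least $3$.

\begin{lemma}\label{large}
Let $D\in\mathcal L$ and $i,j\in\Omega$. Then $D$ contains some $t_{uv}$ with $u,v\notin\{i,j\}$.
\end{lemma}

\begin{proof}
This is clear for $D=E_I$. If $u,v,w\notin\{i,j\}$ are distinct, then every hyperplane of $E$ meets the four-group $\{1,t_{uv},t_{vw},t_{uw}\}$ nontrivially.
\end{proof}

\section{Involution centralizers modulo their cores}\label{cent}

In this section we fix $a\in E^\#$, with blocks $I$ and $J$. Set $C:=C_G(a)$ and $\ol C:=C/O(C)$. We omit the bars on $2$-subgroups. Each statement about $I$ applies equally to $J$.

\subsection{The subgroups $K_I$ and $K_J$}

\begin{proposition}\label{structure}
The group $O^2(\ol C)$ has $E$-invariant normal subgroups $K_I$ and $K_J$ with the following properties.
\begin{enumerate}
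\item[(i)] $\ol C$ permutes $K_I$ and $K_J$, and it normalizes both if $|I|\ne|J|$. We have $E_I\le K_I$, and $E_I\not\le K_J$ if $|I|\ge3$.
\item[(ii)] No nontrivial element of $\ol C$ of odd order centralizes both $K_I$ and $K_J$.
\item[(iii)] If $|I|=1$, then $K_I=1$. If $I=\{i,j\}$, then $D_{ij}$ centralizes $K_I$.
\item[(iv)] If $k:=|I|\ge3$, then either $k=3$ and $K_I\cong M_{11}$, or $K_I$ is an odd quotient of $SL_k^\eps(r)$ for some $\eps$ and $r$ with $\eps r\sim q$. In the second case there is a basis $(v_i)_{i\in I}$ of the natural module such that each $t_A\in E$ acts on $K_I$ as conjugation by $d_{A\cap I}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_I,V_J\le\mathbb F_q^n$ be the coordinate subspaces belonging to the blocks. Let $H_I\cong SL(V_I)$ and $H_J\cong SL(V_J)$ be the corresponding subgroups of $C^*:=C_{G^*}(a)$, and let $H:=H_IH_J\trianglelefteq C^*$. If $|I|\ge2$, choose an $E$-invariant Sylow $2$-subgroup $Q_I$ of the block subgroup $SL_2(q)$ on some two indices in $I$. Otherwise let $Q_I:=1$. Define $Q_J$ likewise, and take $T\in\Syl_2(C^*)$ containing $EQ_IQ_J$. Put $T_I:=T\cap H_I$, $T_J:=T\cap H_J$ and $T_0:=T_IT_J$. By Lemma \ref{transport} we may regard $T$ as a Sylow $2$-subgroup of $\ol C$, with $\F_T(\ol C)=\F_T(C^*)$. Let $X:=O^2(\ol C)$.

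\medskip

(1) \textit{$T_0\in\Syl_2(X)$ and $\F_{T_0}(X)=\F_{T_0}(H)$.}

The group $C^*$ permutes $V_I$ and $V_J$. The quotient by $H$ of the stabilizer of both spaces is cyclic, and is measured by the determinant on $V_I$. So $H$ is a subgroup of odd index in $O^2(C^*)$. Choose irreducible summands of $V_I$ and $V_J$ for $T_I$ and $T_J$, and invariant complements. The dimensions of the two summands are powers of $2$, so scalars of odd order on them have arbitrary determinants of odd order. It follows that $O^2(C^*)$ is generated by $H$ and elements centralizing $T_0$. Thus $O^2(C^*)$ and $H$ induce the same fusion system on $T_0$, and (1) follows from Lemma \ref{fusion} (ii).

\medskip

(2) \textit{The groups $K_I:=\langle T_I^X\rangle$ and $K_J:=\langle T_J^X\rangle$ satisfy} (i)--(iii).

They are $E$-invariant, and Lemma \ref{split} gives $T_0\cap K_I=T_I$ and $T_0\cap K_J=T_J$. We have $\ol C=XT$, and $T$ permutes $T_I$ and $T_J$, trivially if $|I|\ne|J|$. Also $E_I\le T_I$, and $T_I\cap T_J\le Z(H_I)$ is cyclic. This proves (i).

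The core-free group $N:=C_X(K_IK_J)$ has the Sylow $2$-subgroup $T_0\cap N\le K_IK_J$, which is central in $N$. By Burnside's transfer theorem $N$ is a $2$-group, and (ii) follows. If $I=\{i,j\}$, then $T_I=Q_I$ is centralized by $D_{ij}$, so Lemma \ref{quaternion} gives (iii).

\medskip

Now let $k=|I|\ge3$. By Lemma \ref{split} and induction, $K_I$ is quasisimple, and $K_I/Z(K_I)$ is either $PSL_k^\eps(r)$ with $\eps r\sim q$, or $M_{11}$ with $k=3$. Moreover, $Z(K_I)$ is a $2$-group and $|K_I|_2=|SL_k(q)|_2$. Hence $K_I\cong M_{11}$ in the second case. In the first case, $K_I$ is an odd quotient of $SL_k^\eps(r)$ by Lemma \ref{facts} (iv), (v). We assume this from now on, and determine the action of $E$.

Elements of $N_G(E)$ inducing permutations of $I$ and fixing $J$ pointwise lie in $C$, and they normalize $K_I$ by (i). Conjugating $Q_I$ by them, we obtain for all distinct $i,j\in I$ a generalized quaternion group $Q_{ij}\le K_I$ of order $(r^2-1)_2$ that contains $t_{ij}$ and is centralized by $D_{ij}$.

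\medskip

(3) \textit{There is a basis $(v_i)_{i\in I}$ in which $t_{ij}=d_{\{i,j\}}$ for all distinct $i,j\in I$.}

Since $E_I$ has rank $k-1$, it is the group of all $d_B$ with $|B|$ even, for a suitable basis. We claim that each $t_{ij}$ negates exactly two basis vectors. The $t_{ij}$ are conjugate under $\mathrm{Aut}(K_I)$, so none is central. This settles the case $k\le4$.

Let $k\ge5$. The only relation between the $k$ characters of $E_I$ on the basis vectors is that their product is trivial. So different pairs of these characters have different products, and at most one pair agrees on the hyperplane $E_I\cap D_{ij}$ of $E_I$. The common eigenspaces of this hyperplane are therefore lines, apart from at most one plane. They are $Q_{ij}$-invariant, and $t_{ij}\in Q_{ij}'$ acts trivially on the lines. The claim follows.

Fix $i\in I$, and consider the $k-1$ pairs of basis vectors negated by the $t_{ij}$, $j\ne i$. Any two of them meet, because $t_{ij}t_{il}=t_{jl}$. No three form a triangle, because the $t_{ij}$ are independent. So they have a common member. Call it $v_i$, and call $v_j$ the other vector negated by $t_{ij}$. This proves (3).

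\medskip

(4) \textit{$D_{ij}$ centralizes $U_{ij}$ for all distinct $i,j\in I$.}

Let $U_{ij}^\perp\cong SL_{k-2}^\eps(r)$ be the block subgroup on the remaining basis vectors. By Lemma \ref{facts} (iii), an automorphism of $K_I$ fixing $t_{ij}$ normalizes both $U_{ij}$ and $U_{ij}^\perp$. In particular, $D_{ij}$ does so.

The group $Q_{ij}$ preserves the two eigenspaces of $t_{ij}$, and it is faithful on $\langle v_i,v_j\rangle$. It is generated by noncentral elements of order $4$. On this plane they are not scalar and have square $-1$, so they have determinant $1$. Thus $Q_{ij}\le U_{ij}\times U_{ij}^\perp$. The projection of $Q_{ij}$ to $U_{ij}$ is a Sylow $2$-subgroup of $U_{ij}$ centralized by $D_{ij}$. Now (4) follows from Lemma \ref{quaternion}.

\medskip

(5) \textit{Conclusion.}

Let $i,j,l\in I$ be distinct. Then $E=D_{ij}\langle t_{il}\rangle$. By (3) and (4), $t_A$ acts on $U_{ij}$ trivially or as $\mathrm{diag}(-1,1)$, according as $|A\cap\{i,j\}|$ is even or odd. So does $d_{A\cap I}$. The $U_{ij}$ generate $K_I$, and (iv) follows.
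\end{proof}

\subsection{Local balance}
For $b\in E^\#$, put $R_b:=O(C_{\ol C}(b))$. This group lies in $O^2(\ol C)$, so it normalizes $K_I$ and $K_J$.

\begin{lemma}\label{scalar}
If $b$ centralizes $K_I$, or if $K_I\cong M_{11}$, then $R_b$ centralizes $K_I$. If $|I|\ge3$ and $K_I\not\cong M_{11}$, then each element of $R_b$ acts on $K_I$ as a matrix in $GL_{|I|}^\eps(r)$ that is scalar on each eigenspace of $b$.
\end{lemma}

\begin{proof}
If $b$ centralizes $K_I$, then $[K_I,R_b]\le K_I\cap R_b\le O(K_I)=1$. The group $M_{11}$ has no outer automorphisms, and its involution centralizers are isomorphic to the core-free group $GL_2(3)$. This gives the first statement.

For the second, we may assume that $b$ acts as a nonscalar matrix $d_B$. An element of $R_b$ has odd order, so by Lemma \ref{facts} (iii) it is induced by a semilinear map $\xi$ of odd order. This map permutes the two eigenspaces of $d_B$, and hence preserves them. Let $V_0$ be an eigenspace of dimension at least $2$; there is at least one. Let $Y:=SL^\eps(V_0)\le K_I$. The groups $Y$ and $R_b$ normalize each other, so $[Y,R_b]\le O(Y)\le Z(Y)$. A semilinear map of odd order that acts trivially on $PSL^\eps(V_0)$ is scalar on $V_0$. So $\xi$ is linear, and it is scalar on both eigenspaces.
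\end{proof}

\begin{lemma}\label{local}
We have $[R_b,E]=1$ for all $b\in E^\#$, and $\bigcap_{b\in F^\#}R_b=1$ for every four-group $F\le E$.
\end{lemma}

\begin{proof}
Both groups have odd order. By Proposition \ref{structure} (ii) and symmetry, it suffices to show that they centralize $K_I$. This is clear if $|I|=1$ or $K_I\cong M_{11}$. Note that $F$ meets every $D_{ij}$ nontrivially.

Let $I=\{i,j\}$. If $b\in D_{ij}$, then $R_b$ centralizes $K_I$, which deals with the intersection and with $[R_b,E]$. If $b\notin D_{ij}$, then $E=D_{ij}\langle b\rangle$ acts on $K_I$ as $\langle b\rangle$ does, so again $[R_b,E]$ centralizes $K_I$.

In the remaining case, $E$ and $R_b$ act by diagonal matrices, so $[R_b,E]$ acts trivially. An element of the intersection acts as a diagonal matrix whose entries at any two places $i,j$ agree, as we see by taking $b\in F^\#\cap D_{ij}$. So it acts trivially as well.
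\end{proof}

\section{The component of $C_G(t)$}\label{comp}

\subsection{Generation}

\begin{proposition}\label{generation}
$G=\langle N_G(D): D\in\mathcal L\rangle$.
\end{proposition}

\begin{proof}
Let $M$ be the group on the right, and let $\mathcal E$ be the set of $M$-conjugates of elements of $E^\#$.

\medskip

(1) \textit{$C_G(a)\le M$ for all $a\in E^\#$.}

Use the notation of Section \ref{cent}, with $|I|\ge|J|$. Then $|I|\ge4$, since the blocks have even size when $n=6$. The group $O(C)$ is generated by centralizers of hyperplanes of $E$, so $O(C)\le M$. The group $K_I$ is generated by the groups $U_{ij}\le C_{\ol C}(D_{ij})$, so $K_I\le\ol{M\cap C}$. By Lemma \ref{facts} (ii) and the Frattini argument,
\[
N_{\ol C}(K_I)\le K_IN_{\ol C}(E_I)\le\ol{M\cap C}.
\]
If $K_I$ is not normal in $\ol C$, then $|I|=|J|$ and $N_{\ol C}(K_I)$ has index $2$. In that case an element of $N_G(E)$ interchanging $I$ and $J$ lies in $M\cap C$, and it does not normalize $K_I$, by Proposition \ref{structure} (i). Hence $C\le M$.

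\medskip

(2) \textit{If $x\in\mathcal E$ and $x^g\in\mathcal E$, then $g\in M$. In particular, if $x\in\mathcal E$ and $y$ is an involution such that $\langle x,y\rangle$ is $G$-conjugate into $E$, then $y\in\mathcal E$.}

We may assume that $x,x^g\in E$. Then $x^g=x^h$ for some $h\in N_G(E)$, so $g\in C_G(x)h\subseteq M$ by (1).

\medskip

(3) \textit{$t^G\subseteq\mathcal E$.}

Let $n\ge7$ and $y\in t^G$. The involution $x:=t_{\{1,2,3,4\}}$ is not conjugate to $y$, so the dihedral group $\langle x,y\rangle$ has a central involution $z$. It also has a Sylow $2$-subgroup $\langle x,y_0\rangle$ with $y_0$ conjugate to $y$ in $\langle x,y\rangle$. Since $4+2<n$, Lemma \ref{dihedral} shows that $\langle x,z\rangle$ and $\langle y_0,z\rangle$ are conjugate into $E$. Hence so is $\langle y,z\rangle$. By (2), first $z\in\mathcal E$ and then $y\in\mathcal E$.

Let $n=6$, so that $E^\#\subseteq t^G$. By Lemma \ref{dihedral}, two distinct commuting members of $t^G$ generate a group conjugate into $E$. In particular, their product lies in $t^G$. If $w\in SL_2(q)$ has order $4$, then the image of $\mathrm{diag}(w,w,w)$ in $G^*$ is an involution not conjugate to $t$. So $G=\langle t^G\rangle$ has no strongly embedded subgroup. By Theorem \ref{criterion}, the commuting graph on $t^G$ is connected, and (3) follows from (2).

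\medskip

By (3) and (2), every $g\in G$ lies in $M$.
\end{proof}

\subsection{The cores}
Following \cite{GW}, for a four-group $F\le G$ we put
\[
\Delta(F):=\bigcap_{b\in F^\#}O(C_G(b)).
\]
Let $a,b\in E^\#$. The image of $O(C_G(b))\cap C_G(a)$ in $C_G(a)/O(C_G(a))$ lies in the group $R_b$ of Section \ref{cent}. So Lemma \ref{local} gives, for all four-groups $F\le E$,
\begin{align}
[O(C_G(b))\cap C_G(a),E]&\le O(C_G(a)),\label{B1}\\
\Delta(F)\cap C_G(a)&\le O(C_G(a)).\label{B2}
\end{align}
The functor in the next proof is a variant of one due to Goldschmidt \cite{Go72b}, and the group $W$ is that of \cite[Section 6]{GW}.

\begin{proposition}\label{cores}
We have $\Delta(F)=1$ for all four-groups $F\le E$, and $E$ centralizes $O(C_G(b))$ for all $b\in E^\#$.
\end{proposition}

\begin{proof}
For $b\in E^\#$, let $\theta(b):=O(C_G(b))\,O(C_G(E))$. This is an $E$-invariant subgroup of $C_G(b)$ of odd order. Let $a\in E^\#$ and $Y:=O(C_G(b))\cap C_G(a)$. Then $C_Y(E)\le O(C_G(E))$, so (\ref{B1}) gives
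\[
\theta(b)\cap C_G(a)=Y\,O(C_G(E))=[Y,E]\,O(C_G(E))\le\theta(a).
\]
By Theorem \ref{SFT}, the $\theta(b)$ generate a group of odd order. Hence the group $W$ generated by all $\Delta(F)$, $F\le E$, has odd order.

Let $D\in\mathcal L$. Since $D$ has rank at least $3$, each $\Delta(F)$ is generated by its subgroups $C_{\Delta(F)}(F_1)$, where $F_1\le D$ is a four-group. By (\ref{B2}), $C_{\Delta(F)}(F_1)\le\Delta(F_1)$. Thus $W=\langle\Delta(F_1):F_1\le D\rangle$, and $N_G(D)$ normalizes $W$. By Proposition \ref{generation} we get $W\trianglelefteq G$, and so $W=1$.

Finally, $O(C_G(b))$ is generated by the groups $Y_F:=O(C_G(b))\cap C_G(F)$, where $F\le E$ is a four-group. Applying (\ref{B1}) to each $a\in F^\#$ gives $[Y_F,E]\le\Delta(F)=1$.
\end{proof}

From now on, let $I:=\{1,\dots,n-2\}$, the larger block of $t$. Let $\eps$ and $r$ be given by Proposition \ref{structure} (iv) for $a=t$. Thus $\eps r\sim q$.

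\begin{proposition}\label{K}
$C_G(t)$ has a normal subgroup $K$ which is an odd quotient of $SL_{n-2}^\eps(r)$, and on which each $t_A\in E$ acts as $d_{A\cap I}$.
\end{proposition}

\begin{proof}
Let $C:=C_G(t)$ and $C_0:=C_C(O(C))\trianglelefteq C$. By Proposition \ref{cores}, $E\le C_0$. As $K_I$ is quasisimple and $E_I$ is not central in it, $K_I\le\ol{C_0}$. The preimage of $K_I$ in $C_0$ is a central extension of $K_I$ by a group of odd order. Its derived group $K$ is quasisimple and normal in $C$, and $\ol K=K_I$. An automorphism of $K$ is determined by its action on $K_I$. So the proposition follows from Lemma \ref{facts} (iv), unless $n=6$ and $K_I\cong SU_4(3)$.

In that case we show that $O(C)=1$, which suffices. Let $F:=\{1,t_{12},t_{34},t\}$ and $a\in\{t_{12},t_{34}\}$. Consider the group $R_t$ in $C_G(a)/O(C_G(a))$. It centralizes the subgroup attached to the smaller block of $a$, because $t$ does. Since $a$ is conjugate to $t$, the subgroup attached to the larger block is $SU_4(3)$. On it $R_t$ acts by diagonal matrices of $GU_4(3)$, and these are $2$-elements. So $R_t=1$ by Proposition \ref{structure} (ii). As $O(C)$ centralizes $a$, it follows that $O(C)\le O(C_G(a))$. Therefore $O(C)\le\Delta(F)=1$.
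\end{proof}

\section{The subgroup $G_0$}\label{G0}

For distinct $i,j\in I$, let $L_{ij}$ be the block subgroup $U_{ij}$ of $K$.

\begin{lemma}\label{unique}
$L_{ij}$ is the only normal subgroup of $Y:=C_G(D_{ij})$ isomorphic to $SL_2(r)$.
\end{lemma}

\begin{proof}
Since $t\in D_{ij}$, we have $Y\le C_G(t)$, and so $A:=C_K(D_{ij})$ is normal in $Y$. For $u\in I\setminus\{i,j\}$, the element $t_{un}\in D_{ij}$ acts on $K$ as $d_{\{u\}}$. Hence $A$ is the image of the stabilizer of the plane $\langle v_i,v_j\rangle$ and of all the lines $\langle v_u\rangle$. Thus $L_{ij}=A'\trianglelefteq Y$, and $A$ induces $PGL_2(r)$ on $L_{ij}$.

The group $C_{G^*}(D_{ij})$ preserves the eigenspaces of all $t_{uv}$ with $u,v\notin\{i,j\}$. So it is an extension of $SL_2(q)$ by an abelian group. By Lemmas \ref{transport} and \ref{fusion} (ii),
\[
|O^2(Y)|_2=|SL_2(q)|_2=|SL_2(r)|_2.
\]
Let $L\trianglelefteq Y$ with $L\cong SL_2(r)$. Then $L$ and $L_{ij}$ lie in $O^2(Y)$, and each contains all $2$-elements of $O^2(Y)$. If $r>3$, both groups are generated by these elements, so they are equal.

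If $r=3$, these elements form a group $Q\cong Q_8$, on which $A$ induces $S_4$ and $L$ induces $A_4$. So $[L,A]\le L\cap A$ induces $A_4$ on $Q$, which forces $[L,A]=L$. Hence $L\le A$, and $L=[L,A]\le A'=L_{ij}$.
\end{proof}

The group $N_G(E)$ is transitive on the hyperplanes $D_{ij}$. So for all distinct $i,j\in\Omega$ we may define $L_{ij}$ as the unique normal subgroup of $C_G(D_{ij})$ isomorphic to $SL_2(r)$. An element of $N_G(E)$ inducing a permutation of $\Omega$ permutes the $L_{ij}$ accordingly. Set
\[
G_0:=\langle L_{ij}:i,j\in\Omega,\ i\ne j\rangle.
\]

\begin{proposition}\label{identify}
$G_0$ is a nontrivial quotient of $SL_n^\eps(r)$.
\end{proposition}

\begin{proof}
Any four indices can be moved to $1,2,3,4\in I$ by an element of $N_G(E)$, and the corresponding groups $L_{ij}$ are then block subgroups of $K$. By Lemma \ref{facts} (i), we have $L_{il}\le\langle L_{ij},L_{jl}\rangle$ for distinct $i,j,l$. So the groups $L_{i,i+1}$ generate $G_0$. For the same reason they satisfy the hypotheses of Theorem \ref{CTP}.
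\end{proof}

\begin{proposition}\label{normal}
$G_0\trianglelefteq G$.
\end{proposition}

\begin{proof}
Put $K^{uv}:=\langle L_{ij}:i,j\notin\{u,v\}\rangle$. Then $K^{n-1,n}=K$, so $K^{uv}\trianglelefteq C_G(t_{uv})$ for all $u\ne v$. Suppose that $g\in G$ conjugates $t_{uv}$ to $t_{u'v'}$. Then $g$ is the product of an element of $C_G(t_{uv})$ and an element of $N_G(E)$ inducing a permutation that takes $\{u,v\}$ to $\{u',v'\}$. So $g$ conjugates $K^{uv}$ to $K^{u'v'}$.

Let $D\in\mathcal L$. By Lemma \ref{large}, $G_0=\langle K^{uv}:t_{uv}\in D\rangle$. The $t_{uv}$ lying in $D$ are exactly the elements of $D\cap t^G$, so $N_G(D)$ permutes them. Hence $N_G(D)$ normalizes $G_0$, and Proposition \ref{generation} completes the proof.
\end{proof}

\section{Proof of the main result}\label{final}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{sufficient}, the listed groups have the stated fusion system. For the converse we use induction on $n$, starting from Proposition \ref{smallcases}. Let $n\ge6$, and let $G$ be a simple group with the fusion system of $PSL_n(q)$. Then Hypothesis \ref{hyp} holds. By Propositions \ref{identify} and \ref{normal}, $G=G_0$ is a simple quotient of $SL_n^\eps(r)$, where $\eps r\sim q$. Therefore $G\cong PSL_n^\eps(r)$.
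\end{proof}

\end{document}
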